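\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}{\noindent{\bf Proof:~~}}{\hspace*{\fill}$\Box$\smallskip}
\newcommand{\xhdr}[1]{\smallskip {\bf #1.}}
\newcommand{\claim}[2]{\begin{quote}{\em (#1) #2}\end{quote}}
\def\eps{{\varepsilon}}
\def\F{{\cal F}}

\begin{document}
\title{The Exact Cost of Time-Inconsistency:\\ A Characterization Via Directed Fans}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A present-biased agent who plans a route through a graph of tasks, and
replans after every step, can pay exponentially more than necessary.
Kleinberg and Oren showed that this requires a large fan minor in the
underlying undirected graph, and Tang et al.\ found the best bound in terms
of such minors. This condition has no converse, and it was established
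for naive agents with a constant bias and no long-run discounting.

Here we determine the worst-case cost ratio of every individual task graph
$G$, in terms of a directed fan number $\kappa(G)$. For a bias of $b$
the ratio is exactly $b^{\kappa(G)}$, whether the agent is naive or merely
underestimates its bias. For a bias drawn at random in each step,
it is an explicit function of $\kappa(G)$ and the distribution.
With quasi-hyperbolic discounting the fan characterization fails, and we give
an exact formula that replaces it.
We then drop all assumptions on the form of the bias: any agent whose plans
stay within a factor $b$ of optimal on each initial segment has cost ratio at most
$(b+1)^{\kappa(G)+1}$, and the base $b+1$ is optimal up to an additive $3/b$.
Finally, we show that $\kappa(G)$ is NP-hard to compute, although any fixed
threshold can be tested in polynomial time.
\end{abstract}

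\section{Introduction}

People often give the costs of today more weight than the costs of tomorrow.
A single decision made this way does limited harm, but the harm can
accumulate: a job is put off for a day, becomes a little harder,
and is then put off again for the same reason.
How far this goes depends on how the task is organized.
Someone who designs a course or a project usually knows which steps may follow which,
but knows much less about how costly each step will be for a given person.
It is therefore natural to ask what the structure of a task, by itself,
says about the damage that time-inconsistency can do.

\xhdr{A Basic Model and Example}
Kleinberg and Oren \cite{ko} made this question precise. A task is a directed
acyclic graph with edge costs, a start node $s$ and a goal $t$.
An agent with {\em present bias} $b>1$ multiplies the cost of its next edge by $b$,
finds the path to $t$ that looks cheapest under this evaluation,
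takes one step along it, and starts over.
The {\em cost ratio} is the cost of the path it ends up following,
divided by the cost of a shortest path.

The standard bad instance, which they derived from a story of
Akerlof \cite{akerlof}, has a path $s=v_0,v_1,\ldots,v_k$ of free edges
and an edge of cost $\mu^i$ from each $v_i$ to $t$, where $1<\mu<b$.
At $v_i$, finishing now looks like $b\mu^i$ and finishing tomorrow looks
like $\mu^{i+1}$. So the agent waits until the end, and pays $\mu^k$ instead of $1$.
We call this graph the {\em Akerlof graph}.

\xhdr{Graph Minors and Their Limits}
Let $\F_k$, the {\em $k$-fan}, be the undirected graph consisting of a path
on $k$ nodes and one more node adjacent to all of them.
Kleinberg and Oren proved that an $n$-node instance whose cost ratio is exponential in $n$
has an $\F_k$-minor with $k=\Omega(n)$, when directions are ignored.
Tang, Teng, Wang, Xiao and Xu \cite{tang} sharpened this: with no
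$\F_k$-minor the ratio is at most $b^{k-2}$, and the Akerlof graph shows that this is tight.
To our knowledge theirs is the strongest published result of this kind.

For a particular graph, however, this bound can be far from the truth.
Reverse all the edges of the Akerlof graph, and interchange start and goal.
The undirected graph is unchanged, but now the agent makes only one decision,
and its ratio is at most $b$.

These theorems also concern one kind of agent. Its bias is constant, it is
{\em naive} in that it expects to be unbiased from tomorrow on,
and it does not otherwise discount the future.
Gravin, Immorlica, Lucier and Pountourakis \cite{gravin} let the bias be redrawn
at each step, and found the worst graph with a given number of steps.
Kleinberg, Oren and Raghavan \cite{kor} studied agents with some awareness of
their bias. They showed that full awareness limits the ratio to $b$, while
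underestimating the bias allows it to be exponential.
Albers and Kraft \cite{albers} proposed extending the graph model to
quasi-hyperbolic discounting \cite{laibson}.
We know of no structural bound like that of Tang et al.\ in any of these settings.
(Parameters such as treewidth have been studied in this model for a different
purpose, namely the complexity of analyzing or guiding the agent
\cite{belova,dementiev}.)

\xhdr{The present work: Counting exits}
We fix a graph $G$ and ask for its {\em worst-case cost ratio}, the supremum
of the ratio over all edge costs. Given a path that starts at $s$ and stops
short of $t$, call a node on it, other than the last, an {\em exit} if one can
get from there to $t$ without touching the path again. The {\em fan number}
$\kappa(G)$ is the largest number of exits on any such path.
It is $k$ for the Akerlof graph and $1$ for its reversal.

\xhdr{Overview of Results}
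We consider four questions.
\begin{enumerate}
\item What is the worst-case cost ratio of a given graph, for a constant or a random bias?
\item How does it change if the agent is partly aware of its bias, or discounts the future?
\item Do fans remain the only obstruction when the bias has an arbitrary form?
\item How hard is it to compute the worst-case ratio?
\end{enumerate}

For the first question, we show that for every graph and every bias distribution
the answer is exactly $g_{\kappa(G)}$, where $g_0,g_1,\ldots$ is an explicit sequence
depending only on the distribution (Theorem \ref{thm:main}).
For a constant bias it is $b^{\kappa(G)}$.
This implies the minor theorems of \cite{ko,tang}, and it replaces the number
of steps in the worst-case bound of \cite{gravin} by a parameter that is exact for each graph.
One special case should be credited to Tang et al.: although they state their
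theorem for undirected minors, their proof constructs a path with many exits,
so the upper bound $b^{\kappa(G)}$ for a naive agent with constant bias
can be extracted from it. Their argument works along the single path that such an agent follows.
With a random bias there is no single path, and we use a potential function instead.

For the second question, we show that every agent who underestimates its bias, by
however little, has worst-case ratio exactly $b^{\kappa(G)}$ (Theorem \ref{thm:partial}).
Discounting behaves differently. For every discount factor $\delta<1$, a chain of
triangles already has exponential ratio, so the minor theorems fail.
We give an exact formula that holds for all $\delta$ (Theorem \ref{thm:delta}).

For the third question, we assume only that each initial segment of each of the
agent's plans is within a factor $b$ of optimal. The worst-case ratio then lies
between $b^{\kappa(G)}$ and $(b+1)^{\kappa(G)+1}$ (Theorem \ref{thm:general}).
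One might hope for $O(b^{\kappa(G)})$ here too, but this is false
(Proposition \ref{prop:base}). We determine the right base of the exponential
only to within $3/b$.

Finally, the worst-case ratio is NP-hard to compute, even very roughly, but
it can be compared with any fixed threshold in polynomial time (Theorem \ref{thm:hard}).

\section{The Model and the Fan Number}
\label{sec:model}

A {\em task graph} $G$ is a finite directed acyclic graph without parallel edges,
with nodes $s\neq t$, in which every node lies on an $s$-$t$ path.
Edge costs $c(e)$ are non-negative. We write $c(P)$ for the cost of a path $P$,
and $P[x,y]$ for its portion from $x$ to $y$.
Let $d(x,y)$ be the cost of a shortest $x$-$y$ path. We abbreviate $d(x,t)$ to
$d(x)$, call it the {\em distance} of $x$, and assume $d(s)>0$.
A naive agent with bias $b$, standing at $u$, takes an edge $(u,w)$ that minimizes
$b\,c(u,w)+d(w)$. We put $\beta=1/b$. Our upper bounds hold however ties are broken.

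Let $Q$ be a path from $s$ to a node $v\neq t$. A node $u\neq v$ of $Q$ is an
{\em exit} of $Q$ if some $u$-$t$ path, called an {\em escape}, meets $Q$ only in $u$.
Escapes from different exits may intersect.
The fan number $\kappa=\kappa(G)$ is the maximum number of exits over all such $Q$.
Since $G$ is acyclic, a path leaving $u$ automatically avoids the part of $Q$ before $u$.

To compare this with undirected minors, let $Q$ have $\kappa$ exits.
Cut $Q$ into $\kappa+1$ segments, each containing one exit or $v$.
The escapes and a $v$-$t$ path, with their first nodes removed, form a connected set
that is disjoint from $Q$ and adjacent to every segment.
This is an $\F_{\kappa+1}$-minor. So a graph with no $\F_k$-minor has $\kappa\leq k-2$.

\xhdr{Akerlof costs}
Several of our lower bounds use the same construction.
Let $Q$ have exits $u_1,\ldots,u_\kappa$, in this order, and last node $u_{\kappa+1}$.
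Fix an escape from each exit, and a path from $u_{\kappa+1}$ to $t$, which we
also call an escape. Given $p_1,\ldots,p_\kappa>1$, set $a_1=1$ and $a_{i+1}=p_ia_i$.
The first edge of the escape from $u_i$ gets cost $a_i$.
The other edges of the escapes, and the edges of $Q$, get cost $0$.
All remaining edges get a cost $M>a_{\kappa+1}$.

Nodes of the escapes that are off $Q$ have distance $0$. A node of $Q$ has distance $a_i$,
where $u_i$ is the first of $u_1,\ldots,u_{\kappa+1}$ at or after it. In particular $d(s)=1$.
The agent never takes an edge of cost $M$, since it always has either a free edge to a
node of distance at most $a_{\kappa+1}$, or an edge of cost $a_{\kappa+1}$ to a node of distance $0$.
So its only real decisions are at the exits. At $u_i$ it can finish for $a_i$, or move for free
to a node of distance $p_ia_i$. It finishes if its bias is below $p_i$, and moves on
if its bias is above $p_i$.

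\section{The Cost Ratio: An Exact Formula}
\label{sec:main}

Following \cite{gravin}, we let the agent's bias at each step be an independent copy
of a random variable $B\geq 1$, and we define the cost ratio using the expected
cost of its path. Let
$$g_0=1,\qquad g_{j+1}=1+\sup_{p>1}\ \Pr[B\geq p]\,(p\,g_j-1).$$
This is the recursion that arises for the Akerlof graph in the analysis of \cite{gravin}.
The values $g_j$ may be infinite. If $B$ is the constant $b$, then $g_j=b^j$.
Since $g_1\geq g_0$ and the recursion is monotone, the sequence is non-decreasing. Therefore
\begin{equation}
\Pr[B\geq p]\,(p\,g_{j-1}-1)\leq g_j-1\qquad\mbox{for all $j\geq 1$ and all $p\geq 1$,}
\label{eq:g}
\end{equation}
including $p=1$.

\begin{theorem}
For every task graph $G$ and every distribution of $B$, the worst-case cost ratio
of $G$ is exactly $g_{\kappa(G)}$. In particular, for a constant bias $b$ it is
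exactly $b^{\kappa(G)}$.
\label{thm:main}
\end{theorem}

\begin{proof}
For the lower bound, use Akerlof costs in which no $p_i$ is an atom of $B$.
If $r_ia_i$ is the expected cost paid from $u_i$ onward, then $r_{\kappa+1}=1$ and
$$r_i=1+\Pr[B\geq p_i]\,(p_i\,r_{i+1}-1).$$
Excluding atoms does not change the supremum defining $g_{j+1}$, as we can approach
any $p>1$ from below. So choosing $p_\kappa,\ldots,p_1$ in turn brings the ratio $r_1$
arbitrarily close to $g_\kappa$ (or makes it arbitrarily large, if $g_\kappa=\infty$).

For the upper bound we may assume $g_\kappa<\infty$. The idea is to view the
agent's current distance as a column of remaining work. Each time the agent leaves
a shortest path, we mark the height to which that path would have brought the column.
Until the column sinks to that height, the abandoned path is an escape, so there are
at most $\kappa$ marks. We then value a unit of work that has $j$ marks beneath it at
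$g_{\kappa-j}$, and show that this valuation pays for all future steps.

For a node $u\neq t$, let $a$ be the smallest cost of an edge that begins a shortest
$u$-$t$ path, and let $h=d(u)-a\geq 0$. For an edge $e=(u,w)$, define its {\em saving} and {\em loss} by
$$\sigma(e)=a-c(e),\qquad \ell(e)=c(e)+d(w)-d(u)\geq 0 .$$
Then $d(w)=h+\sigma(e)+\ell(e)$, and an agent with bias $B$ chooses $e$ to maximize
$(B-1)\sigma(e)-\ell(e)$. Some edge has $\sigma=\ell=0$. Together with the minimality of $a$,
this gives the following.

\claim{A}{The chosen edge has either $\ell=0$ and $\sigma\leq 0$, or $\ell>0$ and $0<\sigma\leq a$.}

In the second case we say that the agent {\em deviates} at $u$, and we place a mark
at height $h$. Whenever the agent arrives at a node $w$, we erase all marks of height
at least $d(w)$. A new mark survives the step that creates it, since then $d(w)>h$.

\claim{B}{On arrival at any node, at most $\kappa$ marks remain.}

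To prove (B), suppose the agent is at $v$, and a mark placed at $u$, of height $h$, remains.
All nodes visited after $u$, including $v$, have distance greater than $h$; in particular $v\neq t$.
On the other hand, there is a shortest $u$-$t$ path on which all nodes after $u$ have distance
at most $h$. So $u$ is an exit of the path traveled so far. Different marks come from
different nodes, and (B) follows.

With the agent at $u$, let $N(y)$ be the number of marks of height less than $y$, and define
$$\Phi=\int_0^{d(u)}g_{\kappa-N(y)}\,dy .$$
Initially $\Phi=g_\kappa d(s)$, and at $t$ we have $\Phi=0$. So it suffices to show that,
conditioned on the history up to arrival at $u$, the next edge $e=(u,w)$ and the next
potential $\Phi'$ satisfy ${\bf E}[c(e)+\Phi']\leq\Phi$.
Write $k(y)=\kappa-N(h+y)$, which is non-increasing in $y$, and split the potential as
$$\Phi=\Phi_0+\int_0^a g_{k(y)}\,dy,\qquad\mbox{where}\quad \Phi_0=\int_0^h g_{\kappa-N(y)}\,dy .$$

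\claim{C}{If the agent does not deviate, then $c(e)+\Phi'\leq\Phi_0+a$. If it deviates,
with saving $\sigma$ and loss $\ell$, then $k(y)\geq1$ for $0<y\leq\sigma+\ell$, and
$$c(e)+\Phi'\leq\Phi_0+a+\int_0^\sigma\big(g_{k(y)-1}-1\big)\,dy+\ell\,g_{k(\sigma)-1}.$$}

In both cases $c(e)=a-\sigma$. In the first case $d(w)=h+\sigma\leq h$.
The integrand of $\Phi$ is at least $1$ and is unchanged below $d(w)$, so $\Phi'\leq\Phi_0+\sigma$.
In the second case, for $0<y\leq\sigma+\ell$ the old marks below $h+y$ survive and one
is added. So $k(y)\geq 1$ by (B), and $\Phi'=\Phi_0+\int_0^{\sigma+\ell}g_{k(y)-1}\,dy$.
Bounding the integrand by $g_{k(\sigma)-1}$ for $y\geq\sigma$ proves (C).

Next we express the loss as a sum of marginal prices. This is the payment identity of
Myerson \cite{myerson}, whose relevance to random bias was discovered in \cite{gravin}.
Let $\sigma^*\leq a$ be the largest saving of an edge out of $u$.

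\claim{D}{There is a non-decreasing function $p:(0,\sigma^*)\to[1,\infty)$, not depending on $B$,
such that whenever the agent deviates with saving $\sigma$ and loss $\ell$, we have
$\ell=\int_0^\sigma(p(y)-1)\,dy$ and $p(y)\leq B$ for all $0<y<\sigma$.}

To see this, let $L$ be the lower convex envelope on $[0,\sigma^*]$ of the points
$(\sigma(e),\ell(e))$ with $\sigma(e)\geq0$. Then $L(0)=0$ and $L\geq 0$, so $L$ is
non-decreasing. Let $p-1$ be its right derivative. The chosen point maximizes
$(B-1)\sigma-\ell$ over these points, and hence over their convex hull.
So $\ell=L(\sigma)$, and the slope of $L$ to the left of $\sigma$ is at most $B-1$. This proves (D).

By (D) and monotonicity, the last term in (C) is at most
$\int_0^\sigma(p(y)-1)\,g_{k(y)-1}\,dy$.
Let $Y=\{y\in(0,\sigma^*):k(y)\geq1\}$, a set that does not depend on $B$.
Whether or not the agent deviates, we now have
$$c(e)+\Phi'\leq\Phi_0+a+\int_Y{\bf 1}[B\geq p(y)]\,\big(p(y)\,g_{k(y)-1}-1\big)\,dy,$$
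because the integrand is non-negative. Taking expectations and applying (\ref{eq:g}),
$${\bf E}[c(e)+\Phi']\leq\Phi_0+a+\int_Y\big(g_{k(y)}-1\big)\,dy\leq\Phi_0+\int_0^a g_{k(y)}\,dy=\Phi .$$
This completes the proof of Theorem \ref{thm:main}.
\end{proof}

The upper bound does not need independence. It is enough that each bias, conditioned on
the past, be stochastically dominated by $B$.
To see how $g_j$ grows, let $\zeta=\sup_{p>1}p\Pr[B\geq p]$.
The recursion gives $\zeta g_j\leq g_{j+1}\leq1+\zeta g_j$.
So when $1<\zeta<\infty$, every task graph has worst-case ratio $\Theta(\zeta^{\kappa(G)})$,
with constants depending only on $\zeta$.

\section{Partially Naive Agents}

A {\em partially naive} agent \cite{odonoghue,kor} has bias $b$, but believes that
in the future its bias will be $b'$, and that its future selves will plan with this in mind.
Its forecast $E(x)$ of the cost of finishing from $x$ is defined backward from $E(t)=0$:
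we have $E(x)=c(x,y)+E(y)$, for an edge $(x,y)$ that minimizes $b'c(x,y)+E(y)$.
At a node $u$, the agent actually takes an edge minimizing $b\,c(u,w)+E(w)$.
Naive agents have $b'=1$, and {\em sophisticated} agents have $b'=b$.

When $1\leq b'\leq b$, the forecast satisfies
\begin{equation}
\min_{(x,y)}\big[c(x,y)+E(y)\big]\ \leq\ E(x)\ \leq\ \min_{(x,y)}\big[b\,c(x,y)+E(y)\big]
\qquad\mbox{for all $x\neq t$.}
\label{eq:forecast}
\end{equation}
This is all that our upper bound uses. It therefore also covers agents who expect their
future bias to vary, even randomly, within $[1,b]$.

\begin{theorem}
For every forecast satisfying (\ref{eq:forecast}) and $E(t)=0$, the cost ratio is at most
$b^{\kappa(G)}$. For a partially naive agent with $1\leq b'<b$, the worst-case cost ratio of
$G$ is exactly $b^{\kappa(G)}$.
\label{thm:partial}
\end{theorem}

\begin{proof}
For the lower bound, use Akerlof costs with all $p_i$ equal to some $\mu\in(b',b)$.
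By backward induction the agent forecasts that it will finish at each exit it reaches,
so $E=d$ on $Q$ and on the escapes. In fact it passes every exit and pays $\mu^\kappa$.
Now let $\mu\to b$.

For the upper bound, the difficulty is that $E(s)$ can be larger than $d(s)$, so that
bounding the agent's cost by $b^\kappa E(s)$ is not enough. We show that a shortest path both
pays for this excess and supplies one additional exit.

Let $P=(v_0,\ldots,v_m)$ be the agent's path, and write $c_i=c(v_i,v_{i+1})$ and $E_i=E(v_i)$.
The first claim is the basic inequality of Tang et al.\ \cite{tang}, with $E$ in place of $d$.

\claim{A}{For each $i<m$ there is an index $j(i)>i$, and a path from $v_i$ to $v_{j(i)}$
with no interior node on $P$, such that $E_i\geq c_i+\beta E_{i+1}+(1-\beta)E_{j(i)}$.}

Starting at $v_i$, follow edges $(x,y)$ with $c(x,y)+E(y)\leq E(x)$ until first returning to $P$,
at $v_{j(i)}$. If $(v_i,w)$ is the first of these edges, then $E(w)\geq E_{j(i)}$.
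The agent's choice at $v_i$ gives
$$c_i+\beta E_{i+1}\leq c(v_i,w)+\beta E(w)\leq E_i-(1-\beta)E(w),$$
which proves (A).

Let $S$ be a shortest $s$-$t$ path, and let $I$ be the set of $i<m$ with $v_i$ on $S$.
Put $\Delta_i=b\,c_i+E_{i+1}-E_i$, which is non-negative by (\ref{eq:forecast}).

\claim{B}{$E_0+\sum_{i\in I}\Delta_i\leq b\,d(s)$.}

For $i\in I$, let $w$ be the node after $v_i$ on $S$, and let $v_j$ be the next node of $S$ that lies on $P$.
The agent's choice, followed by repeated use of (\ref{eq:forecast}) along $S$, gives
$$b\,c_i+E_{i+1}\leq b\,c(v_i,w)+E(w)\leq b\,c(S[v_i,v_j])+E_j .$$
Thus $\Delta_i\leq b\,c(S[v_i,v_j])+E_j-E_i$, and summing over $i\in I$ proves (B).

Now consider a random walk on the indices, from $0$ to $m$. From $i\in I$ it steps to $i+1$.
From $i\notin I$ it steps to $i+1$ with probability $\beta$, and otherwise jumps to $j(i)$.
Let $\pi_i$ be the probability that it visits $i$. The expected decrease of $E$ in a move
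from $i$ is $b\,c_i-\Delta_i$ if $i\in I$, and is at least $c_i$ otherwise, by (A).
The total decrease is $E_0$. Since $\pi_i\Delta_i\leq\Delta_i$, (B) yields
\begin{equation}
b\,d(s)\ \geq\ \sum_{i\in I}b\,\pi_ic_i+\sum_{i\notin I,\ i<m}\pi_ic_i .
\label{eq:walk}
\end{equation}

\claim{C}{For $p<m$, we have $\pi_p\geq\beta^{\kappa}$ if $p\in I$, and
$\pi_p\geq\beta^{\kappa-1}$ if $p\notin I$.}

Let $A_p=\{i\notin I:i<p<j(i)\}$. The walk can miss $p$ only by jumping from an index in $A_p$,
so $\pi_p\geq\beta^{|A_p|}$. For each $i\in A_p$, the node $v_i$ is an exit of $P[s,v_p]$:
take the path in (A), and continue along $P$. So $|A_p|\leq\kappa$.
If $p\notin I$, then the last node of $P[s,v_p]$ that lies on $S$ is a further exit,
with an escape along $S$. In that case $|A_p|\leq\kappa-1$, and (C) follows.

By (C), every coefficient in (\ref{eq:walk}) is at least $\beta^{\kappa-1}$.
Hence $c(P)\leq b^\kappa d(s)$.
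\end{proof}

A sophisticated agent has ratio at most $b$ \cite{kor}. So on every graph with
$\kappa(G)\geq2$, the worst-case ratio is constant for $1\leq b'<b$ and drops abruptly at $b'=b$.

\section{Agents Who Discount the Future}

We return to a naive agent with constant bias $b>1$, and add a discount factor $\delta\in(0,1]$.
In this section the cost of a path with edges $e_0,e_1,\ldots$ is $\sum_i\delta^ic(e_i)$,
and $d(x)$ is the least such cost from $x$ to $t$. The agent at $u$ minimizes
$b\,c(u,w)+\delta\,d(w)$. The cost ratio is the discounted cost of its path divided by $d(s)$,
so the benchmark is an unbiased agent with the same $\delta$.

Call $G$ {\em layered} if, for each node $u$, all $s$-$u$ paths have the same number $\tau(u)$ of edges.
In a layered graph, multiplying the cost of each edge $(u,w)$ by $\delta^{\tau(u)}$ reduces the
model to $\delta=1$. So Theorems \ref{thm:main} and \ref{thm:partial} hold there for every $\delta$.

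In other graphs there is a second source of waste. A detour that rejoins the agent's path
later than the direct route postpones all subsequent costs, and so it acts as a partial escape.
To measure this, let $Q$ be a path with $|Q|$ edges from $s$ to $v\neq t$.
Define $f=f_Q$ backward in topological order by $f(t)=0$, $f(v)=1$, and otherwise
$$f(x)=\begin{cases}
\delta f^-(x)&\mbox{if $x$ is not on $Q$,}\\
\delta\big(\beta f(x^+)+(1-\beta)f^-(x)\big)&\mbox{if $x$ is on $Q$.}
\end{cases}$$
Here $x^+$ is the successor of $x$ on $Q$, and $f^-(x)$ is the minimum of $f$ over all
out-neighbors of $x$. Note that $f(s)\geq(\beta\delta)^{|Q|}>0$, and that $f$ vanishes at nodes that cannot reach $v$.

\begin{theorem}
For all $b>1$ and $\delta\in(0,1]$, the worst-case cost ratio of $G$ is exactly
$\max_Q\,\delta^{|Q|}/f_Q(s)$, where $Q$ ranges over the paths from $s$ to nodes other than $t$.
\label{thm:delta}
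\end{theorem}

\begin{proof}
Let $\rho$ denote the maximum. For the upper bound, let $P=(v_0,\ldots,v_m)$ be the agent's path,
with edge costs $c_p=c(v_p,v_{p+1})$. Write $f_p$ for $f_{P[s,v_p]}$, and let $F=\sum_{p<m}c_pf_p$.
We show by backward induction that $F(x)\leq d(x)$ for all $x$. This is clear at $t$.
Otherwise let $(x,y)$ begin a shortest path from $x$.

If $x$ is not on $P$, then $F(x)\leq\delta F(y)\leq\delta d(y)\leq d(x)$.
If $x=v_i$, then $f_p(x)=0$ for $p<i$, $f_i(x)=1$, and
$f_p(x)\leq\delta\beta f_p(v_{i+1})+\delta(1-\beta)f_p(y)$ for $p>i$. So
\begin{align*}
F(x)&\leq c_i+\delta\beta\,d(v_{i+1})+\delta(1-\beta)\,d(y)\\
&\leq c(x,y)+\delta\beta\,d(y)+\delta(1-\beta)\,d(y)\ =\ d(x),
\end{align*}
where the second line uses the agent's choice at $x$.
Thus $d(s)\geq\sum_pc_pf_p(s)\geq\rho^{-1}\sum_p\delta^pc_p$, as required.

For the lower bound, fix a path $Q$ ending at $v$, and compute $f=f_Q$ with some
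$\beta'\in(\beta,1)$ in place of $\beta$. Edges out of $v$ get cost $1$.
Edges of $Q$, and edges out of nodes off $Q$, get cost $0$.
Each remaining edge leaves a node $u\neq v$ of $Q$. It gets cost
$\beta'\delta\,(f(u^+)-f^-(u))$ if this number is positive, and cost $1$ otherwise.
Backward induction gives $d=f$.
Since $b\beta'>1$, the agent at $u$ evaluates each edge off $Q$ at strictly more than
$\delta f(u^+)$, which is its evaluation of $(u,u^+)$.
So it follows $Q$, pays $1$ at time $|Q|$, and has ratio $\delta^{|Q|}/f(s)$.
Now let $\beta'\to\beta$.
\end{proof}

When $\delta=1$, the value $f^-(u)$ is $0$ at an exit and $f(u^+)$ at the other nodes $u\neq v$ of $Q$,
and we recover $b^{\kappa(G)}$.

\xhdr{A bad example without fans}
Take a path $s=x_0,x_1,\ldots,x_k,t$, and add a detour of two edges from $x_i$ to $x_{i+1}$
for each $i<k$, where $k\geq1$. This graph has fan number $1$. It has no $\F_3$-minor, since its
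$2$-connected pieces are triangles. But for $Q=(x_0,\ldots,x_k)$ we have
$f(x_i)=\delta\,(\beta+(1-\beta)\delta)\,f(x_{i+1})$.
So the worst-case ratio is at least $(\beta+(1-\beta)\delta)^{-k}$, which is exponential in
the number of nodes for every $\delta<1$.

\section{Agents with Arbitrary Forms of Bias}

We go back to undiscounted costs, and now make no assumption about how the agent forms its plans.
Call an $x$-$t$ path $R$ {\em $b$-approximate} if $c(R[x,z])\leq b\,d(x,z)$ for every node $z$ on $R$.
An agent is {\em $b$-bounded} if each edge it takes is the first edge of a $b$-approximate path to $t$.

For example, suppose that at each step the agent perceives every edge $e$ as having some cost
in $[c(e),b\,c(e)]$, and plans a shortest path for these perceived costs.
The perceptions may change arbitrarily from step to step. Such an agent is $b$-bounded,
because an initial segment of its plan is also a perceived shortest path.
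This includes the naive agent with bias $b$. On a layered graph it also includes
any discount function, such as a hyperbolic one, whose weights over the horizon of the task differ
by a factor of at most $b$.

\begin{theorem}
For every task graph $G$ and every $b>1$, the supremum of the cost ratio over all edge costs and
all $b$-bounded agents lies between $b^{\kappa(G)}$ and $(b+1)^{\kappa(G)+1}$.
\label{thm:general}
\end{theorem}

\begin{proof}
The lower bound follows from Theorem \ref{thm:main}. For the upper bound, we construct a random
walker who pays at most $d(s)$ in expectation, and yet traverses each edge of the agent's
path with probability at least $\theta^{\kappa+1}$, where $\theta=1/(b+1)$.

Let $P=(v_0,\ldots,v_m)$ be the agent's path. Let $R_i$ be a $b$-approximate $v_i$-$t$ path
that begins with the edge $e_i=(v_i,v_{i+1})$.
The walker's {\em state} is a pair $(x,\Pi)$, where $x$ is its position and $\Pi$ is an $x$-$t$ path.
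It starts at $s$ with a shortest path. To {\em advance} along a path means to traverse and pay for
its first edge, and to keep the rest of it as the new $\Pi$.

A state is a {\em fork} if $x=v_i$ for some $i<m$ and $\Pi$ does not begin with $e_i$.
In any other state with $x\neq t$, the walker advances along $\Pi$.
At a fork, let $z$ be the first node of $R_i$ after $x$ that lies on $\Pi$,
and let $\Pi'$ be $R_i[x,z]$ followed by $\Pi[z,t]$.
The paths $\Pi$ and $\Pi'$ have only $x$ and $\Pi[z,t]$ in common. The walker then does one of three things:
\begin{itemize}
\item with probability $\theta$, it advances along $\Pi$;
\item with probability $\theta$, it advances along $\Pi'$;
\item with probability $(b-1)\theta$, it skips to the state $(z,\Pi[z,t])$ at no cost.
\end{itemize}

\claim{A}{The walker's expected total payment is at most $d(s)$.}

Indeed, the amount paid so far plus $c(\Pi)$ does not increase in expectation. At a fork this is because
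$$\theta\,c(\Pi[x,z])+\theta\,c(R_i[x,z])+c(\Pi[z,t])\leq c(\Pi),$$
as $c(R_i[x,z])\leq b\,c(\Pi[x,z])$.

Fix $p<m$. We will show that the walker reaches $v_p$ with probability at least $\theta^\kappa$,
by arguing that each random choice that matters creates an exit.
A {\em witness of order $r$} for a state $(x,\Pi)$ consists of an $s$-$v_p$ path $Q$ through $x$,
and a set of nodes $X$, such that
\begin{itemize}
\item[(i)] $Q[x,v_p]$ is $\Pi[x,q]$ followed by $P[q,v_p]$, for some node $q$ on both $\Pi$ and $P[s,v_p]$;
\item[(ii)] $X$ contains $t$ and is disjoint from $Q$, and each node of $X$ can reach $t$ within $X$;
\item[(iii)] at least $r$ nodes of $Q$ before $x$ have an edge into $X$.
\end{itemize}
The nodes in (iii) are exits of $Q$, so $r\leq\kappa$.
The initial state has a witness of order $0$, with $Q=P[s,v_p]$, $q=s$ and $X=\{t\}$.

\claim{B}{From a state with a witness of order $r$, the walker reaches $v_p$ with
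probability at least $\theta^{\kappa-r}$.}

We prove (B) by backward induction on $x$ in topological order. It is trivial if $x=v_p$,
so assume $x\neq v_p$. If the state is not a fork, then the walker moves along $Q$,
and the same $Q$ and $X$ are a witness for the next state. (If $q=x$, we replace $q$ by the next node of $P$.)

Suppose the state is a fork, with $x=v_i$. Define the {\em stem} of $\Pi$, or of $\Pi'$, to be its
initial portion up to and including its first node in $X$.
Let $q'$ be the last node of $P[q,v_p]$ that lies on at least one of the two stems.
It exists because $q$ is on the stem of $\Pi$, and it is not in $X$ because it is on $Q$.
Also $q'\neq x$. This is clear if $q\neq x$; and if $q=x$, then $v_{i+1}$ lies on both $P[q,v_p]$ and the stem of $\Pi'$.
For a path $A\in\{\Pi,\Pi'\}$ whose stem contains $q'$, let $Q_A$ be the concatenation of
$Q[s,x]$, $A[x,q']$ and $P[q',v_p]$. This is a path disjoint from $X$. There are two cases.

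If $q'$ lies on both stems, then it lies on $\Pi[z,t]$. So $(Q_\Pi,X)$ is a witness of order $r$
after advancing along $\Pi$ or skipping, and $(Q_{\Pi'},X)$ is one after advancing along $\Pi'$.
The induction hypothesis applies to all three outcomes, and (B) follows.

Otherwise $q'$ lies on the stem of just one path $A\in\{\Pi,\Pi'\}$. Let $T$ be the other stem.
We claim that $T$ meets $Q_A$ only in $x$. It avoids the nodes before $x$ by acyclicity,
and it avoids $P[q',v_p]$ by the choice of $q'$.
If it met $A[x,q']$ after $x$, it would do so on the common portion $\Pi[z,t]$.
It would then run along $A$ as far as $q'$, since $A[x,q']$ avoids $X$; but $q'$ is not on $T$.
So we may add the nodes of $T$ other than $x$ to $X$, and then $x$ has an edge into $X$.
This gives a witness of order $r+1$ for the state reached by advancing along $A$.
That move has probability $\theta$, and $\theta\cdot\theta^{\kappa-r-1}=\theta^{\kappa-r}$. This proves (B).

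Once at $v_p$, the walker traverses $e_p$ with probability at least $\theta$.
So by (B) its expected payment is at least $\theta^{\kappa+1}c(P)$,
and (A) completes the proof of Theorem \ref{thm:general}.
\end{proof}

Thus, for any fixed $b>1$, a family of task graphs has bounded cost ratio for all $b$-bounded agents
if and only if its fan number is bounded.

\xhdr{A Nearly Tight Lower Bound}
The base $b+1$ cannot be replaced by $b$. Let $\xi$ be the larger root of
$\xi^2=(b-1)\xi+(2b-1)$. Evaluating the quadratic at $b$, $b+1-3/b$ and $b+1$ shows that
$$\max\{b,\ b+1-3/b\}<\xi<b+1 .$$

\begin{proposition}
For all $b>1$ and $k\geq0$, there is an instance with fan number at most $k$ in which
a $b$-bounded agent has cost ratio at least $\xi^k/2$.
\label{prop:base}
\end{proposition}

\begin{proof}
We build instances $H_k$ with $d(s)=1$, and agents with perceived costs as above, who pay $r_k$.
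The instance $H_0$ is a single edge, so $r_0=1$. The instance $H_1$ has an edge $(s,t)$ of cost $1$,
and a second route with costs $0$ and $b$. The agent inflates $(s,t)$ by $b$ and takes the second route, so $r_1=b$.

For $k\geq2$, take nodes $u_1=s,u_2,u_3,u_4,t$, with free edges $(u_1,u_3)$ and $(u_2,u_4)$,
and an edge $(u_3,t)$ of cost $1$. Then add four {\em blocks}:
a copy of $H_{k-1}$ from $u_1$ to $u_2$, and copies of $H_{k-2}$ from $u_2$ to $u_3$,
from $u_3$ to $u_4$, and from $u_4$ to $t$.
A block from $u$ to $u'$ is entered by a free edge from $u$ to its start node, and its goal is identified with $u'$.
The costs in the first three blocks are multiplied by $b-1$. Every $u_i$ then has distance $1$.

At $u_1$ and at $u_3$, the agent inflates the edge $(u_3,t)$ by $b$. At $u_2$ it inflates the last block by $b$.
In each case both outgoing edges lead to a perceived total of $b$, and we let it enter the next block.
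Inside a block it behaves as in the smaller instance, and perceives all other costs correctly.
It passes through all four blocks, so
$$r_k=(b-1)\,r_{k-1}+(2b-1)\,r_{k-2}.$$
Since $r_0=1$ and $r_1=b\geq\xi/2$, we get $r_k\geq\xi^k/2$.

It remains to count the exits of a path $Q$. A node inside a block can be an exit only if $Q$ ends inside
that block, and it is then an exit within the block. The node $u_4$ has only one outgoing edge, so it is never an exit.
At most two of $u_1,u_2,u_3$ are exits, since every $u_1$-$t$ path contains $u_2$ or $u_3$.
And if $Q$ ends inside the first block, it contains only $u_1$ among these nodes.
By induction, $Q$ has at most $\max\{1+(k-1),\,2+(k-2)\}=k$ exits.
\end{proof}

\section{Computing the Fan Number}

For given edge costs, the path of an agent with constant bias is easy to compute.
The worst case over all costs is much harder.

\begin{theorem}
For each fixed $k$, one can decide in polynomial time whether $\kappa(G)\geq k$.
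When $k$ is part of the input, the problem is NP-complete. Moreover, for fixed $b>1$ and $\eps>0$,
it is NP-hard to approximate the worst-case cost ratio $b^{\kappa(G)}$ of an $n$-node task graph
within a factor of $b^{n^{1-\eps}}$.
\label{thm:hard}
\end{theorem}

\begin{proof}
Given a path $Q$ with $k$ exits, add their escapes one at a time, stopping each when it meets an earlier one.
The result is a tree directed toward $t$ that meets $Q$ only in its $k$ leaves.
Together with $Q$, it is a subdivision of a directed graph with at most $2k+2$ nodes.
Fortune, Hopcroft and Wyllie \cite{fhw} showed that for any fixed directed pattern graph,
and any placement of its nodes in an acyclic graph, one can decide in polynomial time whether its
edges can be realized by internally node-disjoint paths.
Trying all patterns of the above form, and all placements, proves the first statement.

Membership in NP is clear. For hardness, take a CNF formula with $m$ clauses and $\nu$ variables,
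and build the following gadget. It has a path $C_1,\ldots,C_m,z$, a node for each of the
$2\nu$ literals, and a node $y$. There are edges from $z$ to both literals of the first variable,
from both literals of each variable to both literals of the next, and from both literals of the last variable to $y$.
Each $C_j$ has edges to the literals of clause $j$. Finally, $z$, $y$ and all the literals have edges to $t$.
Chain $N$ copies of the gadget, with a common $t$, by an edge from each $y$ to the next $C_1$.
The first $C_1$ is $s$. The last $y$ has an edge to a new node $v$, which has an edge to $t$.

A path $Q$ contains at most $K=m+\nu+2$ nodes of a copy. It contains $K$ only if it passes through
$C_1,\ldots,C_m,z$, one literal of each variable, and $y$.
In that case, declare the literals on $Q$ to be false. Then $C_j$ is an exit precisely when one of
its literals is off $Q$, that is, when clause $j$ is satisfied.
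If $Q$ continues past $y$, its other nodes in the copy are exits, through their edges to $t$.
The node $v$ is never an exit.
So $\kappa=NK$ if the formula is satisfiable, and $\kappa\leq NK-N$ if it is not.
The graph has $n=N(m+2\nu+2)+2$ nodes, and a polynomially large $N$ makes $N>2n^{1-\eps}$.
\end{proof}

\section{Conclusion and Open Questions}

The number of exits on a path determines the worst-case cost ratio of a task graph exactly,
for naive agents with a constant or random bias and for agents who underestimate a constant bias.
It also controls the ratio for every agent with bounded errors in planning.
Long-run discounting adds a second source of waste in graphs that are not layered,
which Theorem \ref{thm:delta} accounts for exactly. We close with three questions that we have not resolved.

\begin{enumerate}
\item For $b$-bounded agents, the largest ratio possible at fan number $k$ grows exponentially in $k$,
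with a base between $\xi$ and $b+1$. What is the base? In particular, does it tend to $1$ as $b\to1$?
\item We have treated random bias, partial naivete, and discounting in non-layered graphs one at a time.
Is there an exact formula when they are combined?
\item Theorem \ref{thm:hard} rules out good approximations of the ratio, but not of its logarithm.
Can $\kappa(G)$ be approximated within a constant factor in polynomial time?
\end{enumerate}

\end{document}
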